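# A telescoping proof of the Andrews–El Bachraoui corner identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and El Bachraoui proved that certain two- and three-color partition numbers equal two and four times the numbers of certain corners, up to a sparse false theta series. We prove both identities by telescoping one infinite product from its two ends. The only outside fact used is Euler's identity $(-q;q)_\infty=1/(q;q^2)_\infty$. We also give short proofs of their positive decompositions, their classification of sums of two triangular numbers modulo $M$, and their root-of-unity rank identities.

## 1. Introduction

Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $T_j=j(j+1)/2$. Andrews and El Bachraoui [2] consider four counting functions.

- $p_{2,do}(n)$ counts two-color partitions of $n$ whose smallest part $s$ occurs once or twice in red, whose larger red parts are distinct, and whose other parts are odd and at least $2s-1$.
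- $p_{3,do}(n)$ also allows distinct parts $\ge s$ in a third color.
- $c_o(n)$ counts odd corners of weight $n$. These consist of a peak $2m+1$ and two partitions into odd parts $\le 2m+1$, the row and the column.
- $c_{3,o}(n)$ also allows a tower of distinct parts $\le 2m$.

The main identities of [2] are the following.

**Theorem 1** ([2, Theorems 5.4 and 6.10]).

$$\sum_{n\ge0}\bigl(p_{2,do}(n+1)-2c_o(n)\bigr)q^n=\sum_{j\ge0}(-1)^jq^{3j^2+2j}(1+q^{2j+1}),\tag{1}$$

$$\sum_{n\ge0}\bigl(p_{3,do}(n+1)-4c_{3,o}(n)\bigr)q^n=\sum_{j\ge0}(-1)^jq^{j(j+1)}.\tag{2}$$

### The previous proof

To my knowledge, the only earlier proof is the original one, which rests on four lemmas [2, Lemmas 9.1, 9.2, 10.1, 10.2]. For each identity it

1. introduces a double series, evaluates it in both orders by the $q$-binomial theorem, and splits it by parity;
2. applies Heine's transformation, with parameters $\pm q^{1/2}$, to an alternating companion series;
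3. quotes an identity from Ramanujan's lost notebook [3, Entry 9.5.3 or 9.3.3] to obtain the sparse series.

The two quoted entries need their own proofs. These are given in [3], and Burson [4] proved Entry 9.3.3 bijectively.

### What is new

Section 2 proves Theorem 1 without any of these three steps. After two parameters are inserted, one first-order difference operator makes both the partition series and the corner series telescope to the same infinite product. The product cancels, leaving a single recurrence for both discrepancies.

Identity (2) is immediate from that recurrence, and (1) needs one more short telescoping sum. The proof has no double series or fractional powers, and it quotes no summation theorem, transformation or false theta identity.

The paper [2] has several other principal results, which are treated in Sections 3–5. Those sections are not needed for Theorem 1.

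- The positive decompositions follow from the same telescoping calculation.
- For the classification modulo $M$, one substitution removes the generalized Chinese remainder argument and the separate analysis at $2$.
- For the rank identities, the symmetry $z\leftrightarrow z^{-1}$ replaces two triple product arguments and a differentiation.

The theorems are those of [2]; the contribution here is the proofs. Iterating a recurrence found by telescoping is a classical technique. See Fine [6], Chen, Chen and Gu [5], and Su's recent treatment of partial theta identities [10].

## 2. Proof of Theorem 1

Work in $\mathbb Z[[x,y,q]]$. Define $P(x,y)=\sum_{m\ge0}P_m$ and $C(x,y)=\sum_{m\ge0}C_m$, where

$$P_m=q^m\,\frac{(-q^{m+1};q)_\infty(-xq^m;q)_\infty}{(yq^{2m};q^2)_\infty},\qquad
C_m=q^{2m}\,\frac{(q+x)(-x;q)_{2m}}{(q;q^2)_{m+1}(y;q^2)_{m+1}}.$$

Sorting the partitions by their smallest part $m+1$, and the corners by their peak $2m+1$, gives

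$$\begin{aligned}
P(0,q)&=\sum_{n\ge0}p_{2,do}(n+1)q^n,& C(0,q)&=\sum_{n\ge0}c_o(n)q^n,\\
P(q,q)&=\sum_{n\ge0}p_{3,do}(n+1)q^n,& C(q,q)&=2\sum_{n\ge0}c_{3,o}(n)q^n.
\end{aligned}$$

So we must evaluate $\Delta=P-2C$ at $(0,q)$ and at $(q,q)$.

For a series $F$, put

$$F^*(x,y)=F(xq^2,yq^2),\qquad LF=(1-y)F+q(y-x^2)F^*.$$

If $F=\sum_{m\ge0}F_m$, then

$$LF=(1-y)F_0+\sum_{m\ge1}\Bigl[(1-y)F_m+q(y-x^2)F_{m-1}^*\Bigr].\tag{3}$$

The product we telescope is

$$\Pi=\frac{(-q;q)_\infty(-xq;q)_\infty}{(yq^2;q^2)_\infty}
=\frac{(-xq;q)_\infty}{(q;q^2)_\infty(yq^2;q^2)_\infty}.$$

Its two forms agree by Euler's identity.

### Step 1. The partitions telescope along the tails of $\Pi$

Let

$$W_m=\frac{(-q^{m+1};q)_\infty(-xq^{m+1};q)_\infty}{(yq^{2m+2};q^2)_\infty},$$

so that $W_0=\Pi$ and $W_m\to1$. For $m\ge1$, put $t=q^m$ and define $K$ by $W_m=(1-yt^2)K$. Comparing factors gives

$$P_m=t(1+xt)K,\qquad qP_{m-1}^*=t(1+t)K,\qquad W_{m-1}=(1+t)(1+xt)K.$$

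The bracket in (3) for $F=P$ is therefore

$$(1-x)\bigl[(1+x)t+(x+y)t^2\bigr]K=(1-x)(W_{m-1}-W_m).$$

Since $(1-y)P_0=(1+x)\Pi$, we obtain

$$LP=(1+x)\Pi+(1-x)(\Pi-1)=2\Pi-(1-x).\tag{4}$$

### Step 2. The corners telescope along the initial segments of $\Pi$

Let

$$V_m=\frac{(-xq;q)_{2m+1}}{(q;q^2)_{m+1}(yq^2;q^2)_m},$$

so that $V_m\to\Pi$. For $m\ge1$, now put $t=q^{2m}$ and define $K$ by $V_m=(1+xt)(1+xqt)K$. Comparing factors gives

$$(1-y)C_m=t(q+x)(1+x)K,\quad qC_{m-1}^*=t(1-qt)K,\quad V_{m-1}=(1-qt)(1-yt)K.\tag{5}$$

The bracket in (3) for $F=C$ is therefore

$$\bigl[(q+x+xq+y)t+q(x^2-y)t^2\bigr]K=V_m-V_{m-1}.$$

Since $(1-y)C_0=(q+x)/(1-q)=V_0-(1-x)$, we obtain

$$LC=\Pi-(1-x).\tag{6}$$

### Step 3. The product cancels

Subtracting twice (6) from (4) gives

$$\boxed{(1-y)\,\Delta(x,y)+q(y-x^2)\,\Delta(xq^2,yq^2)=1-x.}\tag{7}$$

**Three colors.** Put $x=y$ in (7) and divide by $1-y$. This gives $\Delta(y,y)=1-qy\,\Delta(yq^2,yq^2)$. By iteration,

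$$\Delta(y,y)=\sum_{j\ge0}(-y)^jq^{j^2}.$$

At $y=q$ this is (2).

**Two colors.** Put $x=0$ in (7). Iteration gives $\Delta(0,y)=\sum_{n\ge0}(-y)^nq^{n^2}/(y;q^2)_{n+1}$. Hence $\Delta(0,q)=h(q)$, where

$$h(y)=\sum_{n\ge0}u_n,\qquad u_n=\frac{(-y^2)^nq^{n^2-n}}{(y;q^2)_{n+1}}.$$

Let $v_n=(1-yq^{2n})u_n$, so that $v_{n+1}=-y^2q^{2n}u_n$. For $n\ge1$,

$$u_n+y^3q^2u_{n-1}^*=\bigl(1-y(1-y)q^{2n}\bigr)u_n=v_n-v_{n+1}.$$

Summing gives $h(y)+y^3q^2h(yq^2)=u_0+v_1=1+y$. By iteration,

$$h(y)=\sum_{j\ge0}(-1)^jy^{3j}q^{3j^2-j}(1+yq^{2j}).$$

At $y=q$ this is (1). ∎

The evaluation of $h$ just proved is classical. It is a limiting case of the Rogers–Fine identity [6, 9].

## 3. The positive decompositions

Let $G(q)=\sum_{j\ge0}q^{T_j}$. In this section we also use Gauss's identity $G(q)=(q^2;q^2)_\infty/(q;q^2)_\infty$.

**Theorem 2** ([2, Theorems 5.3 and 6.9]).

$$\sum_{n\ge0}\bigl(p_{2,do}(n+1)-c_o(n)\bigr)q^n=G(q)^2\sum_{m\ge0}\frac{q^{2m}}{(q^2;q^2)_m^2},$$

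$$\sum_{n\ge0}\bigl(p_{3,do}(n+1)-2c_{3,o}(n)\bigr)q^n=G(q)^2\sum_{m\ge0}\frac{(-1;q)_{2m}\,q^{2m}}{(q^2;q^2)_m^2}.$$

The right sides are the generating functions of the decorated even corners of [2].

*Proof.* We repeat Step 2 with the index shifted by one half. Put

$$\kappa=\frac{(q^2;q^2)_\infty(yq;q^2)_\infty}{(q;q^2)_\infty(y;q^2)_\infty},\qquad
E_m=\frac{\kappa\,q^{2m}(-x/q;q)_{2m}}{(q^2;q^2)_m(yq;q^2)_m},\qquad
U_m=\frac{(1-y)\kappa\,(-xq;q)_{2m}}{(q^2;q^2)_m(yq;q^2)_m},$$

and let $E=\sum_{m\ge0}E_m$. Note that $\kappa^*=\kappa(1-y)/(1-yq)$.

For $m\ge1$, put $t=q^{2m-1}$ and define $K$ by $U_m=(1+xt)(1+xqt)K$. The three formulas (5) then hold with $E,U$ in place of $C,V$. So the bracket in (3) for $F=E$ is $U_m-U_{m-1}$. Since $(1-y)E_0=U_0$ and $U_m\to\Pi$, we get $LE=\Pi$.

By (4) and (6), $L(P-C-E)=0$. The operator $L$ preserves the terms of lowest total degree of a nonzero series, so it is injective. Thus $P-C=E$. Now put $y=q$, which makes $\kappa=G(q)^2$, and take $x=0$ and $x=q$. ∎

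## 4. Sums of two triangular numbers modulo $M$

Let $R_M=\{T_{2a+1}+T_b \bmod M: a,b\ge0\}$, and let $v_p$ denote the $p$-adic valuation.

**Theorem 3** ([2, Theorem 7.2]). *Let $M\ge2$ and $0\le r<M$. Then $r\notin R_M$ if and only if there is a prime power $p^\alpha\parallel M$ with $p\equiv3\pmod4$ such that $v_p(4r+1)$ is odd and less than $\alpha$. In particular, $R_M$ contains every residue if and only if no prime $p\equiv3\pmod 4$ has $p^2\mid M$.*

*Proof.* Modulo $M$, the number $T_u$ is unchanged by $u\mapsto-1-u$ and by $u\mapsto u+2M$. So restricting an integer index to one parity, or to nonnegative values, loses no residues. Hence

$$R_M=\{T_u+T_v \bmod M: u,v\in\mathbb Z\},\tag{8}$$

and here we may take $u\equiv v\pmod2$. By the classical identity $T_{t+s}+T_{t-s}=s^2+t^2+t$, the set $R_M$ consists of the values modulo $M$ of the integer polynomial

$$Q(s,t)=s^2+t^2+t.$$

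By the Chinese remainder theorem, it suffices to decide when $Q\equiv r$ is solvable modulo a prime power $p^\alpha$. Put $e=v_p(4r+1)$, and note that

$$4Q+1=(2s)^2+(2t+1)^2.\tag{9}$$

By Hensel's lemma, a solution modulo $p$ lifts to every $p^\alpha$ if the gradient $(2s,2t+1)$ of $Q$ is nonzero modulo $p$.

*Case $e=0$, which includes $p=2$.* There is a solution modulo $p$. For $p=2$, take $s=r$. For odd $p$, the sets $\{s^2\}$ and $\{r-t^2-t\}$ each contain $(p+1)/2$ residues, so they meet. The gradient is nonzero by (9), so the solution lifts.

*Case $e>0$ and $p\equiv1\pmod4$.* Take $t=0$ and $(2s)^2\equiv-1\pmod p$. This solution lifts.

*Case $e>0$ and $p\equiv3\pmod4$.* If $e\ge\alpha$, take $2s\equiv2t+1\equiv0\pmod{p^\alpha}$. If $e$ is even, write $4r+1=p^e(4r'+1)$, solve for $r'$ by the first case, and multiply $(2s,2t+1)$ by $p^{e/2}$. If $e$ is odd and less than $\alpha$, a solution would give the right side of (9) valuation $e$. This is impossible: $-1$ is not a square modulo $p$, so every nonzero sum of two squares has even valuation.

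For the last assertion, an obstruction requires $\alpha\ge2$. When $\alpha\ge2$, any $r$ with $4r+1\equiv p\pmod{p^2}$ is obstructed. ∎

The analysis at odd primes is the standard one for sums of two squares; compare [7] and [2, Lemma 11.4]. The saving comes from passing to $Q$, which replaces Lemmas 11.1–11.3 of [2].

## 5. Rank identities and congruences

The side rank of a corner counted by $c_{3,o}$ is the number of row parts minus the number of column parts. Marking it by $z$ gives

$$D(z)=\sum_{m\ge0}D_m(z),\qquad D_m(z)=\frac{(-q;q)_{2m}\,q^{2m+1}}{(zq;q^2)_{m+1}(q/z;q^2)_{m+1}}.$$

Let $\omega=e^{2\pi i/3}$, and put

$$G_1(q)=\sum_{j\ge0}jq^{T_j},\quad
\Phi_4(q)=\sum_{m\ge0}(-1)^mq^{T_{2m}},\quad
\Phi_3(q)=\sum_{m\ge0}(-1)^m\bigl(q^{T_{3m}}+q^{T_{3m+1}}\bigr).$$

**Theorem 4** ([2, Theorems 6.4 and 6.6]).

$$D(-1)=\frac{(q;q^2)_\infty}{(q^2;q^4)_\infty^2}\,G_1(q)-G_1(q^2)=\frac{G(q^2)}{G(q)}\,G_1(q)-G_1(q^2),$$

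$$D(i)=\frac{\Phi_4(q)}{(q;q^2)_\infty(-q^2;q^4)_\infty}-\Phi_4(q^2),\qquad
D(\omega)=\frac{\Phi_3(q)}{(q^3;q^6)_\infty}-\Phi_3(q^2).$$

Put $H(z)=(q;q^2)_\infty(zq;q^2)_\infty(q/z;q^2)_\infty$ and $X_j=q^{T_j}/H(z)-q^{2T_j}$. As in [2], the starting point is Ramanujan's identity

$$(1+z^{-1})D(z)=\sum_{j\ge0}(-z)^jX_j.\tag{10}$$

Andrews [1] proved (10), Kim and Lovejoy [8] used it to study rank differences, and Su [10] gave another proof. It is quoted in [2]. We include a telescoping proof to keep this section self-contained.

*Proof of (10).* Each coefficient of $q^n$ is a Laurent polynomial in $z$, so we may assume $|z|=1$ and $0<|q|<1$. Let $w$ be any of $z,zq^2,zq^4,\dots$, and put

$$t=q^{2m+1},\qquad N_m=\frac{(-q;q)_{2m}}{(wq^3;q^2)_m(q/w;q^2)_m},\qquad K=\frac{(-q;q)_{2m}}{(wq;q^2)_{m+2}(q/w;q^2)_{m+1}}.$$

Then $D_m(w)=t(1-wq^2t)K$ and $D_m(wq^2)=qt(t-w)K$. Hence

$$\begin{aligned}
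&(1+w^{-1})D_m(w)+(1+wq^2)D_m(wq^2)\\
&\qquad=(1-wq)\bigl[(1+t)(1+qt)-(1-wq^2t)(1-t/w)\bigr]K=N_{m+1}-N_m.
\end{aligned}$$

Summing over $m\ge0$ shows that $F(w)=(1+w^{-1})D(w)$ satisfies

$$F(w)+wq^2F(wq^2)=\frac{1-wq}{H(w)}-1.$$

Iterate from $w=z$. After $n$ steps the remainder is $(-z)^nq^{n(n+1)}F(zq^{2n})$. For every odd integer $k$ we have $|1-z^{\pm1}q^k|\ge1-|q|^{|k|}$. So each denominator in $D(zq^{2n})$ has modulus at least $(|q|;|q|^2)_\infty^3$. Thus $D(zq^{2n})$ is bounded in $n$, and the remainder tends to $0$.

Since $1/H(zq^{2n})=(-z)^nq^{n^2}/H(z)$, we obtain

$$F(z)=\frac1{H(z)}\sum_{n\ge0}z^{2n}q^{2n^2+n}(1-zq^{2n+1})-\sum_{n\ge0}(-z)^nq^{n(n+1)}.$$

This is (10). ∎

*Proof of Theorem 4.* Both $D$ and $X_j$ are invariant under $z\mapsto z^{-1}$. Subtract from (10) its image under this map. Then do the same with $z$ times (10). In terms of the Laurent polynomials $[j]=(z^j-z^{-j})/(z-z^{-1})$, the two results are

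$$D(z)=\sum_{j\ge0}(-1)^{j+1}[j]\,X_j=\sum_{j\ge0}(-1)^j[j+1]\,X_j.$$

- At $z=-1$, the coefficients of the first sum are $j$, and $H=(q^2;q^4)_\infty^2/(q;q^2)_\infty$. Also (10) gives $1/H(-1)=G(q^2)/G(q)$.
- At $z=i$, the coefficients of the second sum repeat $1,0,-1,0$, and $H=(q;q^2)_\infty(-q^2;q^4)_\infty$.
- At $z=\omega$, they repeat $1,1,0,-1,-1,0$, and $H=(q^3;q^6)_\infty$. ∎

The next corollary contains the congruence families of [2, Theorem 7.1] and the equidistribution on $6n+5$ of [2, Corollary 6.7].

**Corollary 5.** *Let $N\ge0$.*

1. *If $N\bmod M\notin R_M$ for some $M\ge2$, then $2\mid c_{3,o}(N)$ and $8\mid p_{3,do}(N+1)$.*
2. *If $N\equiv2\pmod3$ and $N$ is not of the form $j(j+1)$, then the side rank is equidistributed modulo $3$ in weight $N$. Moreover, $3\mid c_{3,o}(N)$ and $12\mid p_{3,do}(N+1)$.*

*Proof.* In part 1, $N$ is not of the form $j(j+1)=T_j+T_j$, by (8). So in both parts (2) gives $p_{3,do}(N+1)=4c_{3,o}(N)$, and it remains to treat the corners.

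For part 1, Theorem 4 and the congruence $f(q^2)\equiv f(q)^2\pmod2$ give

$$D(1)\equiv D(-1)\equiv G_1(q)\bigl(G(q)-G_1(q)\bigr)\equiv\sum_{a,b\ge0}q^{T_{2a+1}+T_{2b}}\pmod2.$$

The exponent $N$ does not occur on the right, so $c_{3,o}(N)$ is even.

For part 2, no triangular number is $2$ modulo $3$. Hence neither term in the formula for $D(\omega)$ contains $q^N$. If $d_0,d_1,d_2$ count the three rank classes in weight $N$, then $d_0+d_1\omega+d_2\omega^2=0$. This forces $d_0=d_1=d_2$. ∎
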